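\documentclass[reqno, 12pt, oneside]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[a4paper]{geometry}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Wass}{\mathcal{W}_2}
\newcommand{\Ptwo}{\mathcal{P}_2(\mathbb{R}^d)}

\title[A short proof for the tamed Milstein scheme]{A Short Proof of First-Order Convergence of the Tamed Milstein Scheme for McKean--Vlasov Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumar and Neelima showed that an explicit Milstein-type scheme for McKean--Vlasov equations with super-linear drift has strong order one, uniformly in the number of particles. We give a short proof of their theorem. After a correction that vanishes at the grid points, the scheme solves the particle system up to defects of the order of the step size in both coefficients. A single Gronwall estimate then gives both the rate in time and the propagation of chaos. With $N$ particles and step size $1/n$, the resulting mean-square error is $O(N^{-1}+n^{-2})$ in every dimension.
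\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and an $m$-dimensional Brownian motion $W$ on a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\}_{t\ge0},P)$ with the usual conditions. This article concerns the $\R^d$-valued McKean--Vlasov stochastic differential equation (MV-SDE)
\begin{equation}\label{eq:mv}
X_t=X_0+\int_0^t b(X_s,\mu_s)\,ds+\int_0^t\sigma(X_s,\mu_s)\,dW_s,\qquad t\in[0,T],
\end{equation}
in which $\mu_s$ is the law of $X_s$. Such equations describe large systems of weakly interacting particles \cite{sznitman}, and they are simulated by discretising a system of $N$ particles in time. If the drift grows super-linearly, the Euler scheme can diverge \cite{hjk11}. Taming the drift repairs this, see \cite{hjk12} for Euler schemes, \cite{kumarsabanis,wanggan} for Milstein schemes and \cite{des} for MV-SDEs.

Kumar and Neelima \cite{kn} introduced a tamed Milstein-type scheme for \eqref{eq:mv} and proved that it has strong order one. Bao, Reisinger, Ren and Stockinger \cite{brrs} independently obtained order one for related schemes and smoother coefficients. Common noise, jumps and super-linear diffusion coefficients, which we do not consider, are treated in \cite{bkrs,knrs,zzg}. Another line of work derives order one from stability and consistency of the numerical method, for projected, split-step or randomised schemes \cite{bik,bknrr,wang26}.

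Our purpose is to give a simpler proof of the theorem of \cite{kn}. The obstacle is that, over a step of length $h$, the drift moves away from its frozen value by $h^{1/2}$ rather than by $h$. In \cite{kn} this deviation is paired with the unknown error, the error is expanded once more, and the many resulting products are bounded in turn. That computation, \cite[Lemma 10]{kn}, makes up most of the proof. (Statement numbers refer to the arXiv version of April 2020.)

We remove the deviation before the error is considered. On a step $[s,s+h]$ its leading part is a martingale $M$ with $M_s=0$, and
\[
-d\big((s+h-t)M_t\big)=M_t\,dt-(s+h-t)\,dM_t .
\]
Subtracting $(s+h-t)M_t$ from the scheme therefore supplies the missing drift, changes the diffusion coefficient by only $O(h)$, and leaves the grid values as they are. The new process solves the particle system up to defects of order $h$, by one Taylor estimate that serves for drift and diffusion alike. The basic Gronwall estimate for monotone equations finishes the proof. There is no counterpart of \cite[Lemma 10]{kn}. We also need no moment or increment bounds for the particle system and no stability estimate for the numerical one-step map.

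The same Gronwall estimate gives propagation of chaos. Here a short martingale argument takes the place of the Wasserstein rates for empirical measures \cite{fg} that lie behind the bound in \cite{kn}, and it improves that bound to $N^{-1}$. An equation covered by our assumptions, with $\rho=2$ below, is given by $b(x,\mu)=x-x^3+\int\sin(z-x)\,\mu(dz)$ and $\sigma(x,\mu)=x$.

Several ingredients are borrowed. Regarding a scheme as a perturbed solution of the equation is the viewpoint of Hutzenthaler and Jentzen \cite{hj}, carried to order one by Dai and Wang \cite{dw}. Writing the particle system as a single SDE is standard, see \cite{brrs}. The integration by parts above is classical, and Lemma~\ref{lem:zakai} goes back to Zakai \cite{zakai}. The decomposition in Lemma~\ref{lem:lln} is that of Jourdain and Tse \cite{jt}, rewritten with Lions' derivative. Dimension-free rates for smoother functions of measures appear in \cite[Lemma 5.10]{dlr} and \cite{st}. Our contribution is the tamed correction of the interpolation in Lemma~\ref{lem:corrector}, which we have not seen elsewhere, and the proof built on it.

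\subsection{Notations}
We write $|\cdot|$ for the Euclidean and Hilbert--Schmidt norms and $\langle\cdot,\cdot\rangle$ for the inner product. The set $\Ptwo$ of probability measures with finite second moment carries the quadratic Wasserstein distance $\Wass$. For an $N$-tuple $v=(v^1,\dots,v^N)$ of vectors or matrices, and for a random $N$-tuple $U$, put
\[
[v]:=\Big(\frac1N\sum_{j=1}^N|v^j|^2\Big)^{1/2},\qquad |v|_i:=|v^i|+[v],\qquad \|U\|_r:=\max_{i}\|U^i\|_{L^r}.
\]
For $r\ge2$, Jensen's inequality gives $\big\||U|_i\big\|_{L^r}\le2\|U\|_r$, which we use without comment. The empirical measure of $x\in(\R^d)^N$ is $\mu^x:=\frac1N\sum_j\delta_{x^j}$. Pairing atoms with the same index shows that $\Wass(\mu^{x+v},\mu^x)\le[v]$. The constant $K$ may change from line to line. It depends only on $d,m,T$ and the constants and moments in the assumptions, and never on $n$, $N$, $i$ or $t$.

\subsection{Differentiability of functions of measures}
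Derivatives in the measure variable are those of Lions \cite{card}. Let $(\tilde\Omega,\tilde{\mathcal F},\tilde P)$ be an atomless Polish probability space, and let $L_V$ denote the law of $V\in L^2(\tilde\Omega;\R^d)$. A function $f:\R^d\times\Ptwo\to\R$ has measure derivative $\partial_\mu f$ if $V\mapsto f(x,L_V)$ is Fr\'echet differentiable with gradient $\partial_\mu f(x,L_V,V)$. For the functions considered below, both partial derivatives of $(x,V)\mapsto f(x,L_V)$ are continuous. This map is then of class $C^1$, and its derivative in the direction $(v,U)$ is
\begin{equation}\label{eq:chain}
\langle\partial_xf(x,L_V),v\rangle+\tilde E\langle\partial_\mu f(x,L_V,V),U\rangle .
\end{equation}

\section{Assumptions and Main results}

Let $b:\R^d\times\Ptwo\to\R^d$ and $\sigma:\R^d\times\Ptwo\to\R^{d\times m}$, and let $X_0$ be $\mathcal F_0$-measurable. Fix $L,\rho>0$ and set
\[
q:=\rho/2+1,\qquad p:=3\rho+8=2(3q+1).
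\]
Note that $p\ge4(q+1)\ge8$. The following conditions are imposed for all $x,\bar x,z,\bar z\in\R^d$ and $\mu,\bar\mu\in\Ptwo$.

\begin{assumption}\label{as:1}
$E|X_0|^p<\infty$.
\end{assumption}

\begin{assumption}\label{as:2}
The drift satisfies $|b(0,\mu)|\le L$ and
\begin{align*}
\langle x-\bar x,b(x,\mu)-b(\bar x,\mu)\rangle&\le L|x-\bar x|^2,\\
|b(x,\mu)-b(\bar x,\bar\mu)|&\le L\{(1+|x|+|\bar x|)^q|x-\bar x|+\Wass(\mu,\bar\mu)\}.
\end{align*}
\end{assumption}

\begin{assumption}\label{as:3}
The diffusion coefficient satisfies $|\sigma(0,\mu)|\le L$ and
\[
|\sigma(x,\mu)-\sigma(\bar x,\bar\mu)|\le L\{|x-\bar x|+\Wass(\mu,\bar\mu)\}.
\]
\end{assumption}

\begin{assumption}\label{as:4}
Each entry $f$ of $b$ has derivatives $\partial_xf$ and $\partial_\mu f$, with $|\partial_xf(0,\mu)|\le L$, $|\partial_\mu f(0,\mu,0)|\le L$ and
\begin{align*}
|\partial_xf(x,\mu)-\partial_xf(\bar x,\bar\mu)|&\le L\{(1+|x|+|\bar x|)^{q-1}|x-\bar x|+\Wass(\mu,\bar\mu)\},\\
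|\partial_\mu f(x,\mu,z)-\partial_\mu f(\bar x,\bar\mu,\bar z)|&\le L\{(1+|x|+|\bar x|)^{q}|x-\bar x|+\Wass(\mu,\bar\mu)+|z-\bar z|\}.
\end{align*}
\end{assumption}

\begin{assumption}\label{as:5}
Each entry $f$ of $\sigma$ satisfies the conditions of Assumption~\ref{as:4} with the powers of $1+|x|+|\bar x|$ replaced by $1$.
\end{assumption}

Assumptions \ref{as:2} to \ref{as:5} are exactly those of \cite{kn}. There the order of the initial moment is only called a fixed number not less than $2$, while the proof uses moments of order $4\rho+8$ (in the bound for $T_{21}$ in Lemma 10). Assumption~\ref{as:1} asks for less than that. A lower bound on the order cannot be avoided, see Remark~\ref{rem:moment}.

\subsection{Propagation of Chaos and Interacting Particle System}
Let $(X_0^i,W^i)$, $1\le i\le N$, be independent copies of $(X_0,W)$, and let $\bW:=(W^1,\dots,W^N)$, an $mN$-dimensional Brownian motion. For $x\in(\R^d)^N$ define the $N$-tuples $B(x)$ and $\Sigma(x)$ by
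\[
B^i(x):=b(x^i,\mu^x),\qquad \Sigma^i(x):=\big(0,\dots,0,\sigma(x^i,\mu^x),0,\dots,0\big)\in\R^{d\times mN},
\]
with $\sigma$ in the $i$-th block. The interacting particle system $\bX_t=(X_t^{i,N})_{i\le N}$ is the solution of
\begin{equation}\label{eq:ips}
d\bX_t=B(\bX_t)\,dt+\Sigma(\bX_t)\,d\bW_t,\qquad \bX_0=(X_0^1,\dots,X_0^N).
\end{equation}
The non-interacting particle $X^i$ is the solution of \eqref{eq:mv} with data $(X_0^i,W^i)$.

We quote only the well-posedness of these equations. Under Assumptions \ref{as:1} to \ref{as:3}, equation \eqref{eq:mv} has a unique strong solution, and $E\sup_{t\le T}|X_t|^p\le K$ \cite[Theorem 3.3]{dst}. In particular, $X^1,\dots,X^N$ are i.i.d. Equation \eqref{eq:ips} has a continuous one-sided Lipschitz drift and a Lipschitz diffusion coefficient, so it has a unique strong solution \cite[Theorem 3.1.1]{pr}.

\begin{prop}\label{prop:chaos}
Under Assumptions \ref{as:1} to \ref{as:5}, for all $N\in\mathbb N$,
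\[
\max_{i\le N}\sup_{t\le T}E|X_t^i-X_t^{i,N}|^2\le KN^{-1}.
\]
\end{prop}

\subsection{Explicit Milstein-type Scheme}
Apply \eqref{eq:chain} to random variables that are constant on each of $N$ disjoint sets of probability $1/N$. This shows that $F=B$ and $F=\Sigma$ are of class $C^1$ on $(\R^d)^N$. If $f(x^i,\mu^x)$ is an entry of $F^i(x)$, the same entry of the directional derivative $DF^i(x)v$ is
\begin{equation}\label{eq:DF}
\langle\partial_xf(x^i,\mu^x),v^i\rangle+\frac1N\sum_{j=1}^N\langle\partial_\mu f(x^i,\mu^x,x^j),v^j\rangle .
\end{equation}

Let $n\in\mathbb N$ and $h:=1/n$. (For the mesh $T/n$ only the constants below change.) The scheme $Y_t=(X_t^{i,N,n})_{i\le N}$ starts from $Y_0=\bX_0$. Given a grid point $s\in\{0,h,2h,\dots\}$, write
\begin{equation}\label{eq:step}
y:=Y_s,\qquad \theta^i:=\frac1{1+n^{-1}|y^i|^{2q}},\qquad \Delta_t:=\Sigma(y)(\bW_t-\bW_s),
\end{equation}
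and let $\theta$ act on $N$-tuples by multiplying the $i$-th component by $\theta^i$. For $t\in[s,s+h]$ the scheme is defined by
\begin{equation}\label{eq:scheme}
dY_t=\theta B(y)\,dt+\big(\Sigma(y)+D\Sigma(y)\Delta_t\big)\,d\bW_t .
\end{equation}
This is the scheme of \cite{kn}, including its values between grid points. Indeed, $2q=\rho+2$, so $\theta^iB^i(y)$ is the tamed drift $b_n$ of that paper, and the two summands of \eqref{eq:DF} with $x=y$ and $v=\Delta_t$ are its terms $\Lambda_1$ and $\Lambda_2$.

\begin{prop}\label{prop:milstein}
Under Assumptions \ref{as:1} to \ref{as:5}, for all $n,N\in\mathbb N$,
\[
\max_{i\le N}\sup_{t\le T}E|X_t^{i,N}-X_t^{i,N,n}|^2\le Kn^{-2}.
\]
\end{prop}

The two propositions and the triangle inequality give the main theorem.

\begin{thm}\label{thm:main}
Under Assumptions \ref{as:1} to \ref{as:5}, for all $n,N\in\mathbb N$,
\[
\max_{i\le N}\sup_{t\le T}E|X_t^{i}-X_t^{i,N,n}|^2\le K(N^{-1}+n^{-2}).
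\]
\end{thm}

This contains \cite[Theorem 1]{kn}, where the place of $N^{-1}$ is taken by $N^{-1/2}$ for $d<4$, by $N^{-1/2}\ln N$ for $d=4$ (with $N\ge2$ understood), and by $N^{-2/d}$ for $d>4$.

The next three remarks collect the pointwise inequalities used in the proofs. In them, $x,v\in(\R^d)^N$ are arbitrary.

\begin{rem}
Assumptions \ref{as:2} and \ref{as:3}, with $\Wass(\mu^{x+v},\mu^x)\le[v]$, give
\begin{gather}
\langle v^i,B^i(x+v)-B^i(x)\rangle\le K|v|_i^2,\qquad |\Sigma^i(x+v)-\Sigma^i(x)|\le K|v|_i,\label{eq:mono}\\
\begin{gathered}
\langle x^i,B^i(x)\rangle\le K(1+|x^i|^2),\\
|B^i(x)|\le K(1+|x^i|)^{q+1},\qquad |\Sigma^i(x)|\le K(1+|x^i|),
\end{gathered}\label{eq:growth}\\
|DB^i(x)v|\le K(1+|x^i|)^q|v|_i,\qquad |D\Sigma^i(x)v|\le K|v|_i.\label{eq:der}
\end{gather}
For \eqref{eq:der}, apply the Lipschitz conditions to difference quotients.
\end{rem}

\begin{rem}
For $F\in\{B,\Sigma\}$ and $w:=1+|x^i|+|v^i|$,
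\begin{equation}\label{eq:taylor}
|F^i(x+v)-F^i(x)-DF^i(x)v|\le Kw^q|v|_i^2 .
\end{equation}
Indeed, the expression inside the norm is $\int_0^1(DF^i(x+\lambda v)-DF^i(x))v\,d\lambda$. The integrand has at most $dm$ nonzero entries. By \eqref{eq:DF} and Assumptions \ref{as:4} and \ref{as:5}, each is bounded by
\[
K\big(w^q|v^i|+[v]\big)|v^i|+\frac KN\sum_{j=1}^N\big(w^q|v^i|+[v]+|v^j|\big)|v^j|\le Kw^q|v|_i^2 .
\]
\end{rem}

\begin{rem}
Since $2h^{1/2}|y^i|^q\le1+h|y^i|^{2q}$, the taming factor satisfies
\begin{equation}\label{eq:tame}
0<\theta^i\le1,\qquad \theta^i(1+|y^i|)^q\le Kh^{-1/2},\qquad 1-\theta^i\le h|y^i|^{2q}.
\end{equation}
\end{rem}

The last remark explains Assumption~\ref{as:1} and is not used in the proofs.

\begin{rem}\label{rem:moment}
Neither Theorem~\ref{thm:main} nor \cite[Theorem 1]{kn} holds if $X_0$ is only assumed to have a moment of some order below $2\rho+6$. Take $d=m=1$, $b(x,\mu)=x$, $\sigma=0$ and $X_0\ge0$. The particles do not interact, so we drop their index. The scheme is nondecreasing and $X_0\le Y_t\le e^tX_0=X_t$. Hence, on each step,
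\[
\frac{d}{dt}(X_t-Y_t)=X_t-\theta y\ge(1-\theta)y\ge\frac{hX_0^{\rho+3}}{1+hX_0^{\rho+2}} .
\]
By Fatou's lemma, $\liminf_n n^2E|X_T-Y_T|^2\ge T^2EX_0^{2\rho+6}$. The error does not depend on $N$, so either theorem, with $N\to\infty$, forces $EX_0^{2\rho+6}<\infty$. We do not determine the optimal order between $2\rho+6$ and $3\rho+8$.
\end{rem}

\section{Moment Bounds}

We need moments of the scheme at the grid points only. The following inequality lets us estimate $p$-th moments as if they were second moments.

\begin{lem}\label{lem:zakai}
Let $\xi\in L^p$ be $\R^d$-valued and $\mathcal F_s$-measurable, and let $G$ be progressively measurable with values in $\R^{d\times mN}$. Then, whenever the right-hand side is finite,
\[
\Big\|\xi+\int_s^tG_u\,d\bW_u\Big\|_{L^p}^2\le\|\xi\|_{L^p}^2+(p-1)\int_s^t\|G_u\|_{L^p}^2\,du .
\]
The same inequality holds for $N$-tuples with the norm $\|\cdot\|_p$.
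\end{lem}

\begin{proof}
Let $M_t:=\xi+\int_s^tG\,d\bW$ and $\phi(t):=\varepsilon+E|M_t|^p$ with $\varepsilon>0$. By stopping and Fatou's lemma, we may assume that $M-\xi$ and its quadratic variation are bounded. It\^o's formula and H\"older's inequality give, for almost every $t$,
\[
\phi'(t)\le\tfrac12p(p-1)E\big(|M_t|^{p-2}|G_t|^2\big)\le\tfrac12p(p-1)\,\phi(t)^{1-2/p}\|G_t\|_{L^p}^2 .
\]
Thus $(\phi^{2/p})'\le(p-1)\|G_t\|_{L^p}^2$. Integrate and let $\varepsilon\to0$. For tuples, take the maximum over the components.
\end{proof}

\begin{lem}\label{lem:moment}
Under Assumptions \ref{as:1} to \ref{as:5}, for every grid point $s\le T$ and every $t\in[s,s+h]$, the quantities in \eqref{eq:step} satisfy
\[
\|y\|_p\le K,\qquad \|\Delta_t\|_p\le Kh^{1/2}.
\]
\end{lem}

\begin{proof}
Suppose that $a:=1+\|y\|_p^2$ is finite, as it is for $s=0$. Lemma~\ref{lem:zakai} and \eqref{eq:growth} give $\|\Delta_t\|_p^2\le Kha$. By \eqref{eq:der}, it follows that $\|\Sigma(y)+D\Sigma(y)\Delta_t\|_p^2\le Ka$. Next, \eqref{eq:growth} and \eqref{eq:tame} yield
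\begin{align*}
|y^i+h\theta^iB^i(y)|^2&=|y^i|^2+2h\theta^i\langle y^i,B^i(y)\rangle+h^2|\theta^iB^i(y)|^2\\
&\le|y^i|^2+Kh(1+|y^i|^2).
\end{align*}
Taking $L^{p/2}$-norms gives $\|y+h\theta B(y)\|_p^2\le\|y\|_p^2+Kha$. Now apply Lemma~\ref{lem:zakai} to \eqref{eq:scheme} with $\xi=y+h\theta B(y)$. This gives $1+\|Y_{s+h}\|_p^2\le(1+Kh)a$. By induction, $a\le e^{KT}(1+\|X_0\|_{L^p}^2)$ at every grid point $s\le T$, and both claims follow.
\end{proof}

\section{Rate of Convergence}

Assumptions \ref{as:1} to \ref{as:5} are in force throughout this section. We call a continuous adapted process $Z$ an \emph{$\varepsilon$-solution} of \eqref{eq:ips} if $Z_0=\bX_0$ and
\begin{equation}\label{eq:eps}
dZ_t=\big(B(Z_t)+\alpha_t\big)dt+\big(\Sigma(Z_t)+\beta_t\big)d\bW_t,
\end{equation}
where $\alpha$ and $\beta$ are progressively measurable and $\|\alpha_t\|_2+\|\beta_t\|_2\le\varepsilon$ for all $t\le T$. Here $\beta^i_t$ may be any $d\times mN$ matrix. We first show that $\varepsilon$-solutions are close to $\bX$, and then construct one for each proposition.

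\begin{lem}\label{lem:stability}
Every $\varepsilon$-solution $Z$ satisfies $\sup_{t\le T}\|Z_t-\bX_t\|_2\le K\varepsilon$.
\end{lem}

\begin{proof}
Let $e:=Z-\bX$. By It\^o's formula, $|e^i_t|^2$ is a local martingale plus the time integral of
\[
2\langle e^i,B^i(Z)-B^i(\bX)+\alpha^i\rangle+|\Sigma^i(Z)-\Sigma^i(\bX)+\beta^i|^2 .
\]
By \eqref{eq:mono}, this is at most $K(|e|_i^2+|\alpha^i|^2+|\beta^i|^2)$. Stop at $\tau:=\inf\{t:\max_j|e_t^j|\ge k\}$, take expectations and maximise over $i$ to obtain
\[
\|e_{t\wedge\tau}\|_2^2\le K\int_0^t\|e_{u\wedge\tau}\|_2^2\,du+K\varepsilon^2 .
\]
Apply Gronwall's inequality, and then Fatou's lemma as $k\to\infty$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:corrector}
There is a $Kh$-solution $Z$ with $\sup_{t\le T}\|Z_t-Y_t\|_p\le Kh$.
\end{lem}

\begin{proof}
On a step $[s,s+h]$, with the notation \eqref{eq:step}, let $A:=\theta DB(y)$. This is an $\mathcal F_s$-measurable linear map of $(\R^d)^N$ into itself. Define
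\[
Z_t:=Y_t-(s+h-t)A\Delta_t .
\]
The correction vanishes at both ends of the step, so $Z$ is continuous and $Z_0=\bX_0$. By \eqref{eq:der} and \eqref{eq:tame}, $|(A\Delta_t)^i|\le Kh^{-1/2}|\Delta_t|_i$. Lemma~\ref{lem:moment} therefore gives $\|Z_t-Y_t\|_p\le Kh$.

By the product rule,
\[
dZ_t=\theta\big(B(y)+DB(y)\Delta_t\big)dt+\big(\Sigma(y)+D\Sigma(y)\Delta_t-(s+h-t)A\Sigma(y)\big)d\bW_t .
\]
Put $R_F:=F(Z_t)-F(y)-DF(y)\Delta_t$ for $F\in\{B,\Sigma\}$. Then \eqref{eq:eps} holds with
\begin{equation}\label{eq:defects}
\alpha_t=-\theta R_B-(1-\theta)B(Z_t),\qquad \beta_t=-R_\Sigma-(s+h-t)A\Sigma(y).
\end{equation}

To bound these terms, let $v:=Z_t-y$, so that
\[
v-\Delta_t=(t-s)\theta B(y)+\int_s^t\big(D\Sigma(y)\Delta_u\big)d\bW_u+(Z_t-Y_t).
\]
The last term is at most $Kh$ in $\|\cdot\|_p$. So is the stochastic integral, by \eqref{eq:der} and Lemmas \ref{lem:zakai} and \ref{lem:moment}. By \eqref{eq:growth} and \eqref{eq:tame}, the $i$-th component of the first term is bounded both by $Kh^{1/2}(1+|y^i|)$ and by $Kh(1+|y^i|)^{q+1}$. Since $p\ge4(q+1)$, Lemma~\ref{lem:moment} gives
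\[
\|v\|_p\le Kh^{1/2},\qquad \|v-\Delta_t\|_4\le Kh .
\]
In particular, $w:=1+|y^i|+|v^i|$ satisfies $\|w\|_{L^p}\le K$, and hence $\|w^q\|_{L^4}\le K$.

For both choices of $F$, \eqref{eq:taylor} and \eqref{eq:der} give $|R_F^i|\le Kw^q\big(|v|_i^2+|v-\Delta_t|_i\big)$. By the Cauchy--Schwarz inequality,
\[
\|R_F\|_2\le K\big(\|v\|_8^2+\|v-\Delta_t\|_4\big)\le Kh .
\]
Next, \eqref{eq:growth} and \eqref{eq:tame} give $(1-\theta^i)|B^i(Z_t)|\le Khw^{3q+1}$. Since $p=2(3q+1)$,
\[
\|(1-\theta)B(Z_t)\|_2\le Kh .
\]
Finally, $A\Delta_{s+h}=A\Sigma(y)(\bW_{s+h}-\bW_s)$, and $|(A\Delta_{s+h})^i|\le Kw^q|\Delta_{s+h}|_i$ by \eqref{eq:der}. It\^o's isometry and the Cauchy--Schwarz inequality give
\[
\|A\Sigma(y)\|_2=h^{-1/2}\|A\Delta_{s+h}\|_2\le Kh^{-1/2}\|\Delta_{s+h}\|_4\le K .
\]
Inserting the last three estimates in \eqref{eq:defects} yields $\|\alpha_t\|_2+\|\beta_t\|_2\le Kh$.
\end{proof}

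It remains to bound the defects of the non-interacting particles.

\begin{lem}\label{lem:lln}
Let $t\le T$ and $\xi:=(X_t^1,\dots,X_t^N)$, and let $f$ be an entry of $b$ or $\sigma$. Then, for every $i\le N$,
\[
\|f(\xi^i,\mu^\xi)-f(\xi^i,\mu_t)\|_{L^2}\le KN^{-1/2}.
\]
\end{lem}

\begin{proof}
The $\xi^j$ are i.i.d.\ with law $\mu:=\mu_t$ and $\|\xi\|_p\le K$. By symmetry we may take $i=1$. As in \cite{jt}, we pass from $\nu_0=\mu$ to $\nu_N=\mu^\xi$ through the measures
\[
\nu_j:=\frac1N\sum_{k\le j}\delta_{\xi^k}+\frac{N-j}{N}\,\mu .
\]
Fix $\omega\in\Omega$ and $1\le j\le N$. Since $\nu_{j-1}\ge\mu/N$, there are a random variable $V$ on $\tilde\Omega$ with law $\nu_{j-1}$ and an event $\Gamma$ of probability $1/N$, conditionally on which $V$ has law $\mu$. Put $U:=(\xi^j-V)1_\Gamma$ and $r_j^2:=\int|\xi^j-z|^2\mu(dz)$. Then $V+U$ has law $\nu_j$, and \eqref{eq:chain} gives
\[
f(\xi^1,\nu_j)-f(\xi^1,\nu_{j-1})=\int_0^1\tilde E\langle\partial_\mu f(\xi^1,L_{V+\lambda U},V+\lambda U),U\rangle\,d\lambda .
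\]
We have $\Wass(L_{V+\lambda U},\nu_{j-1})\le r_jN^{-1/2}$ and $\tilde E|U|\le r_jN^{-1}$. Replacing $L_{V+\lambda U}$ by $\nu_{j-1}$ therefore changes the integral by at most $Lr_j^2N^{-3/2}$, and turns it into
\[
M_j:=\frac1N\int_0^1\!\!\int\big\langle\partial_\mu f\big(\xi^1,\nu_{j-1},(1-\lambda)z+\lambda\xi^j\big),\xi^j-z\big\rangle\,\mu(dz)\,d\lambda .
\]

Assumptions \ref{as:4} and \ref{as:5} give $|\partial_\mu f(x,\nu,z)|\le K\big((1+|x|)^{q+1}+|z|\big)$. Since $p\ge4(q+1)$, it follows that $\|M_j\|_{L^2}\le K/N$. For $j\ge2$, the conditional expectation of $M_j$ given $\xi^1,\dots,\xi^{j-1}$ is obtained by replacing $\xi^j$ with $z'$ and integrating against $\mu(dz')$. It is zero, because the substitution $(z,z',\lambda)\mapsto(z',z,1-\lambda)$ reverses the sign of the integrand. Hence the $M_j$ are orthogonal in $L^2$, and
\[
\|f(\xi^1,\nu_N)-f(\xi^1,\nu_0)\|_{L^2}\le\Big(\sum_{j=1}^N\|M_j\|_{L^2}^2\Big)^{1/2}+\frac{L}{N^{3/2}}\sum_{j=1}^N\|r_j^2\|_{L^2}\le \frac{K}{N^{1/2}}.\qedhere
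\]
\end{proof}

\subsection*{Proof of Proposition \ref{prop:chaos}}
The process $Z:=(X^1,\dots,X^N)$ satisfies \eqref{eq:eps} with
\[
|\alpha_t^i|=|b(X_t^i,\mu_t)-b(X_t^i,\mu^{Z_t})|,\qquad |\beta_t^i|=|\sigma(X_t^i,\mu_t)-\sigma(X_t^i,\mu^{Z_t})| .
\]
By Lemma~\ref{lem:lln} it is a $KN^{-1/2}$-solution, and Lemma~\ref{lem:stability} gives the claim.\qed

\subsection*{Proof of Proposition \ref{prop:milstein}}
Let $Z$ be the $Kh$-solution of Lemma~\ref{lem:corrector}. By that lemma and Lemma~\ref{lem:stability}, for all $t\le T$,
\[
\|\bX_t-Y_t\|_2\le\|\bX_t-Z_t\|_2+\|Z_t-Y_t\|_2\le Kh=Kn^{-1}.
\]
This proves Proposition~\ref{prop:milstein}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
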